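\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\F{\mathbb{F}}
\def\E{{\bf E}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\cY{\mathcal{Y}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\l{\lambda}
\def\G{\Gamma}
\def\hc{\widehat{c}}
\def\bd{\bar{d}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Pr}{\operatorname{\bf Pr}}

\begin{document}
\title{On the exact rank of a random binary matrix\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bA_{n,m;k}$ be the $n\times m$ incidence matrix of a random $k$-uniform hypergraph, $k\ge3$, whose 2-core has $N$ vertices and $M$ edges. Cooper, Frieze and Pegden found its rank over $GF(2)$ to within $o(n)$. We remove the error term, for every field and every $m$, including the threshold. W.h.p.\ the rank equals $m-M+\min\{M,N-Z-\iota\}$, where $Z$ counts certain cycles of vertices of degree two in the core, and $\iota$ records whether the characteristic divides $k$. Above the threshold this holds over all fields at once. If the ones are replaced by arbitrary non-zero entries, we find the rank to within an error that is bounded in probability.

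We also determine the limiting distribution of the rank of a random 2-core with $M-N=O(1)$. Once the $Z+\iota$ forced dependencies are discounted, the core has full rank in characteristic zero, and in characteristic $p$ it has the corank distribution of a uniformly random matrix over $GF(p)$.
\end{abstract}

\section{Introduction}

Fix $k\ge 3$. Let $H_{n,m;k}$ be the hypergraph on $[n]$ with $m$ distinct, uniformly random edges of size $k$, listed in random order. Let $\bA_{n,m;k}$ be its incidence matrix, with a row for each vertex and a column for each edge. We regard this as a matrix over a field $\F$ of characteristic $p\ge0$, which may depend on $n$. The 2-core $C_2$ is the largest sub-hypergraph of minimum degree at least two. We write $N$ and $M$ for its numbers of vertices and edges.

For $\F=GF(2)$ and $m=O(n)$, the main theorem of Cooper, Frieze and Pegden \cite{CFP} gives the rank w.h.p.\ as $m-\max\{0,M-N\}+o(n)$. Estimates with error $o(n)$ are now known for all fields and all choices of non-zero entries, see \cite{ACGM}, \cite{CEGHR}, \cite{CFP2}. The sign of $M-N$ changes at a threshold $m\approx c_k^*n/k$, and there are exact results on both sides of it. For $m=cn/k$ with fixed $c<c_k^*$, the columns are independent w.h.p. This is due to Dubois and Mandler \cite{DM} and Pittel and Sorkin \cite{PS} for $GF(2)$, and was extended to finite fields in \cite{ACGM}, \cite{CKKR}. For fixed $c>c_k^*$, Coja-Oghlan and Rolvien \cite{CR} recently found the limiting distribution of the nullity of the core over $GF(2)$. It is accounted for by short cycles and, for even $k$, the all-ones vector.

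In this paper we prove an exact formula with no restriction on the field or on $m$, and we describe the window of bounded width in which the core changes from one behaviour to the other. The description of the window is new for $GF(2)$ as well. None of the rank results above is used in the proofs.

\subsection{Matrix Rank}

{\bf Notation:} An event holds w.h.p.\ if its probability tends to one, and $X\approx Y$ means $X=(1+o(1))Y$. The rank of a hypergraph is that of its incidence matrix $\bB$. A {\em dependency} is a vector $z$, indexed by the vertices, with $z\bB=0$. A {\em circuit} is a minimal set of edges whose columns are linearly dependent.

The core has two evident kinds of dependency. First, let $Z$ be the dimension of the space of dependencies of $C_2$ that are supported on its vertices of degree two. Let $G$ be the multigraph whose {\em nodes} are the edges of $C_2$, in which each vertex of degree two is a {\em link} joining the two edges that contain it. A cycle of $G$ gives a dependency, with alternating signs, if its length is even or $p=2$. Second, the all-ones vector is a dependency if $k=0$ in $\F$. Put $\iota=1$ if $k=0$ in $\F$ and $C_2$ has a vertex of degree at least three, and put $\iota=0$ otherwise. The two kinds span a space of dimension $Z+\iota$, whose members we call {\em trivial}. So we always have
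\begin{equation}\label{upper}
\rank(C_2)\le\min\{M,N^*\},\qquad\text{where }N^*=N-Z-\iota.
\end{equation}

For $\l>0$ let $D$ be a Poisson$(\l)$ variable conditioned to be at least two, and put
\[
\rho=\frac{\l}{e^\l-1},\qquad \kappa=(k-1)\rho,\qquad \bd(\l)=\E D=\frac{\l}{1-\rho}.
\]
As $\l$ grows, $\kappa$ decreases and $\bd$ increases from $2$ to $\infty$. Let $\hc_k$ be the minimum of $c(\l)=\l/(1-e^{-\l})^{k-1}$, and for $c>\hc_k$ let $\l_c$ be the larger solution of $c(\l)=c$. By Cooper \cite{Co} and Molloy \cite{Mo}, if $km/n\to c>\hc_k$ and $\l=\l_c$, then w.h.p.
\begin{equation}\label{size}
N\approx n(1-e^{-\l}(1+\l)),\qquad kM/N\approx\bd(\l).
\end{equation}
Since $\l c'(\l)/c(\l)=1-\kappa$, the numbers $\l_c$ are exactly those $\l$ with $\kappa<1$. These include every $\l$ with $\bd(\l)\ge k$. Indeed $\rho(\l+\rho)=(\l/(2\sinh(\l/2)))^2<1$, which rearranges to $(\bd-1)\rho<1$. The threshold $c_k^*>\hc_k$ is the value of $c$ with $\bd(\l_c)=k$. When $\kappa<1$ we put
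\[
\mu=\begin{cases}-\frac12\log(1-\kappa)-\frac{\kappa}{2}&p=2,\\[2pt] -\frac14\log(1-\kappa^2)&p\ne2.\end{cases}
\]

\begin{theorem}\label{th1}
For any field $\F=\F(n)$ and any $m=m(n)$, w.h.p.
\begin{equation}\label{main}
\rank(\bA_{n,m;k})=m-M+\min\{M,\,N-Z-\iota\}.
\end{equation}
If $km/n\to c\in(\hc_k,\infty)$, then $\Pr(Z=z)=e^{-\mu}\mu^z/z!+o(1)$ for each fixed $z$, with $\l=\l_c$.
\end{theorem}

Above the threshold, one event of high probability serves for all fields.

\begin{theorem}\label{th2}
Let $\e>0$ be fixed and $m\ge(c_k^*+\e)n/k$. Then w.h.p.\ \eqref{main} holds over all fields simultaneously.
\end{theorem}

In this range it follows that w.h.p.\ the cokernel of the integer matrix $\bA_{n,m;k}$ has no $p$-torsion for any prime $p\nmid 2k$. Newman \cite{Ne} showed that a signed version of the matrix has torsion-free cokernel when $m/n\to\infty$.

Our method also applies to general entries, as in \cite{CEGHR}. Let $\chi$ be any $n\times m$ array of non-zero elements of $\F$, chosen before the hypergraph. Let $\bA^\chi$ be the entrywise product of $\chi$ and $\bA_{n,m;k}$.

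\begin{theorem}\label{th3}
If $m=O(n)$ and $\omega\to\infty$ arbitrarily slowly, then w.h.p.
\[
0\le m-\max\{0,M-N\}-\rank(\bA^\chi)\le\omega.
\]
\end{theorem}

\subsection{The Critical Core}

Let $C_{N,M}$ be chosen uniformly from the $k$-uniform hypergraphs on $[N]$ with $M$ edges and minimum degree at least two. This is the distribution of $C_2$ given its size, and we define $Z,\iota,N^*$ for it as before. Pittel and Sorkin \cite{PS} proved that a system over $GF(2)$ with one equation for each edge of $C_{N,M}$, and a uniformly random right hand side, is w.h.p.\ soluble if $M-N\to-\infty$ and w.h.p.\ insoluble if $M-N\to\infty$. The next theorem covers what lies between. For a prime $p$ and integers $j,u\ge0$ let
\[
\pi_p(j,u)=p^{-j(j+u)}\,\frac{\prod_{i>j+u}(1-p^{-i})}{\prod_{i=1}^{j}(1-p^{-i})}.
\]
This is the limit, as $L\to\infty$, of the probability that a uniform $L\times(L+u)$ matrix over $GF(p)$ has rank $L-j$, see for example \cite{FG}. Put $\pi_0(0,u)=1$, and $\pi_0(j,u)=0$ for $j>0$.

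\begin{theorem}\label{th4}
Suppose that
\begin{equation}\label{ass}
N\to\infty,\qquad kM/N\to\bd(\l),\qquad \kappa=\kappa(\l)<1,
\end{equation}
as is the case when $M/N$ tends to a limit in $[1,\infty)$. Then for any field $\F=\F(N)$ and fixed $j,z\ge0$,
\begin{multline*}
\Pr\big(Z=z\text{ and }\rank(C_{N,M})=\min\{M,N^*\}-j\big)\\
=\frac{e^{-\mu}\mu^z}{z!}\,\pi_p\big(j,|M-N+z+\iota|\big)+o(1).
\end{multline*}
\end{theorem}

\begin{corollary}\label{cor}
Let $\bd(\l)=k$.
\begin{enumerate}[(i)]
\item The probability that the matrix of $C_{N,N}$ is non-singular tends to $(1-\kappa^2)^{1/4}$ over the reals, and to $e^{-\mu}\prod_{i\ge1}(1-p^{-i})$ over $GF(p)$ if $p\nmid k$.
\item If $M-N=t$ is fixed, the probability that the above system over $GF(2)$ is soluble tends to
\[
\sum_{z,j\ge0}\frac{e^{-\mu}\mu^z}{z!}\,\pi_2(j,|t+z+\iota|)\,2^{-j-\max\{0,\,t+z+\iota\}}.
\]
\end{enumerate}
\end{corollary}

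Part (ii) follows because a system of rank $r$ is soluble with probability $2^{r-M}$. For $k=3$ the limits in (i) are about $0.907$ over the reals and $0.252$ over $GF(2)$.

The main step is Lemma \ref{dich}, which says that either the columns of the core are independent or its rows are almost independent. Its proof uses the pinning operation of \cite{CEGHR}, which goes back to Montanari \cite{Mon}, and the local recursion for frozen variables used in \cite{parity}, \cite{CKKR}. Those two papers dispose of unwanted fixed points of the recursion by moment computations. We show instead that the intermediate fixed point is incompatible with the sparsity of small sets, an argument in which the field plays no part. The use of vertices of large degree as a source of randomness, in Section \ref{crit}, is suggested by the work of Ferber, Kwan, Sah and Sawhney \cite{FKSS} and Glasgow, Kwan, Sah and Sawhney \cite{GKSS} on the real rank of random graphs.

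\section{Matrix Rank}\label{MR}

The core is reached by repeatedly deleting a vertex of degree at most one, together with its edge if it has one. Each deleted edge lowers the rank by exactly one, whatever the non-zero entries. Hence
\begin{equation}\label{peel}
\rank(\bA_{n,m;k})=m-M+\rank(C_2),
\end{equation}
and similarly for $\bA^\chi$. Reversing the deletions extends any dependency of $C_2$ to the whole hypergraph. The same deletions remain valid if $C_2$ is replaced by another hypergraph of minimum degree at least two on the same vertices. So the core is uniformly distributed, given its vertex set and the positions of its edges in the list.

We assume \eqref{ass} until the end of Section \ref{frozen}. Put $K=kM$. Give each of $M$ labelled edges $k$ {\em slots}. A {\em configuration} assigns a vertex of $[N]$ to each slot, so that every vertex $v$ occupies $d_v\ge2$ slots. Let $\s$ be uniform in the set $\Omega_{N,M}$ of configurations. The $(v,j)$ entry of its matrix $\bB$ is the number of slots of edge $j$ occupied by $v$. We define $G,Z,\iota$ for $\s$ as before, allowing loops in $G$.

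Let $\bd(\l_N)=K/N$, and let $D_1,D_2,\ldots$ be independent copies of $D$ with parameter $\l_N$. Summing multinomial coefficients gives
\begin{equation}\label{count}
|\Omega_{N',M'}|=(kM')!\,(e^{\l_N}-1-\l_N)^{N'}\l_N^{-kM'}\Pr(D_1+\cdots+D_{N'}=kM').
\end{equation}
The degrees of $\s$ are distributed as $D_1,\ldots,D_N$ conditioned to have sum $K$. By the local limit theorem, the probability in \eqref{count} changes by a factor $1+o(1)$ when $(N',M')$ moves a bounded distance from $(N,M)$. By the same theorem, the joint law of any $N/2$ or fewer degrees is at most a constant times the unconditioned law. So w.h.p.\ the degree frequencies and $N^{-1}\sum d_v^2$ are within $o(1)$ of their values for $D$. Also $\max d_v\le\log N$ with probability $1-O(N^{-A})$ for every fixed $A$.

We use two standard facts about configurations with such degrees.
\begin{enumerate}
\item Call $\s$ {\em simple} if no edge repeats a vertex and no two edges have the same vertices. This has probability bounded away from zero, and a simple $\s$ is distributed as $C_{N,M}$. So statements that hold w.h.p.\ for $\s$ do so for $C_{N,M}$.
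\item The empirical distribution of the neighbourhoods of any fixed radius converges in probability to that of the following random tree $\cT$. The root has $D$ child edges and each edge has $k-1$ child vertices. Every other vertex has an independent number of child edges, distributed as a Poisson$(\l)$ variable $D'$ conditioned to be positive.
\end{enumerate}
Note that $\Pr(D'=1)=\rho$, and that $D'$ conditioned on $D'\ge2$ has the law of $D$. If $N_2$ is the number of vertices of degree two, then $2N_2/K\approx\rho$ w.h.p.

A {\em stopping set} is a set of vertices that does not occupy exactly one slot of any edge. The support of a dependency is a stopping set. Statements like (b) and (c) below appear in \cite{AM} and \cite{IKKM}. We prove the versions that we need.

\begin{lemma}\label{small}
\begin{enumerate}[(a)]
\item For each $\e>0$ there is $\delta>0$ such that w.h.p.\ every collection of vertices and edges, of total size $s\le\delta N$, spans at most $(1+\e)s$ incidences.
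\item W.h.p.\ no component of $G$ has two cycles. The number $X$ of links on cycles is bounded in probability. Also $\Pr(Z=z\mid\s\text{ simple})=e^{-\mu}\mu^z/z!+o(1)$.
\item There is $\eta>0$ such that w.h.p.\ every stopping set of size at most $\eta N$ consists of links on cycles of $G$.
\item Call a vector {\em flat} if it takes one value on at least $(1-\eta)N$ vertices. If $\eta$ is small enough then w.h.p., over all fields, every flat dependency is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $\e<1$ and put $t=\lfloor(1+\e)s\rfloor+1$. Suppose we prescribe the occupants of $t$ slots, using vertex $v$ exactly $t_v$ times. This event has probability $\E\prod_v(d_v)_{t_v}/(K)_t\le(C/N)^t$ for a constant $C$, where $(x)_t$ is the falling factorial. So the expected number of bad collections is at most
\[
\sum_{s\le\delta N}\binom{N+M}{s}\binom{ks^2}{t}\left(\frac CN\right)^t\le\sum_{1\le s\le\delta N}\left(C'\left(\frac sN\right)^{\e}\right)^s=o(1).
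\]

(b) Condition on a typical degree sequence and fix $\kappa<\kappa'<1$. The expected number of $\ell$-cycles in $G$ is
\[
\frac1{2\ell}\prod_{i=0}^{\ell-1}\frac{k(k-1)(M-i)\cdot2(N_2-i)}{(K-2i)(K-2i-1)}.
\]
Each factor is at most $\kappa'$, and tends to $\kappa$ for fixed $i$. Thus $\E X=O(1)$. A component with two cycles contains a path with two further links, one from each end to a node of the path. By the same count, the expected number of these is $O(\sum_\ell\ell^2\kappa'^{\ell}/N)=o(1)$.

So w.h.p.\ a dependency supported on links vanishes off the cycles and alternates in sign around each cycle. For simple $\s$, it follows that $Z$ counts all cycles if $p=2$, and the even cycles otherwise. The usual factorial moment calculation applies jointly to the numbers of cycles of fixed lengths $\ell\ge2$ and the number of pairs of slots with the same edge and vertex. They are asymptotically independent Poisson variables, the former with means $\kappa^\ell/2\ell$. Repeated edges are absent w.h.p., as $k\ge3$. Summing the relevant means gives $\mu$.

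(c) Keep the conditioning, and let $\delta>0$ be small. By Cauchy--Schwarz we can choose $\eta$ so that any $\eta N$ vertices occupy at most $\delta K$ slots. For $t\le\delta K$ put $x=(t/((k-1)K))^{1/2}$ and $y=(t/(2N_2))^{1/2}$. The number of sets of total degree $t$ that contain a vertex of degree at least three is at most
\[
y^{-t}\,Ny^3\prod_v(1+y^{d_v})\le Ny^3\,y^{-t}e^{t/2+O(t\sqrt\delta)}.
\]
Such a set occupies a uniformly random set of $t$ slots. So it is a stopping set with probability at most
\[
x^{-t}\big((1+x)^k-kx\big)^M\Big/\binom Kt\le O(\sqrt t)\,x^{-t}e^{t/2+O(t\sqrt\delta)}\left(\frac{t}{eK}\right)^t.
\]
As $t/(Kxy)\le\sqrt{\kappa'}$, the product of these bounds is $O(t^2N^{-1/2})(\sqrt{\kappa'}e^{O(\sqrt\delta)})^t$, and the sum over $t$ is $o(1)$. Thus w.h.p.\ every small stopping set consists of links. They form a subgraph of $G$ with no node of degree one, which by (b) is a union of cycles.

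(d) Take $\delta<1/k$ in (c), and let the dependency $z$ equal $a$ outside a set of size at most $\eta N$. Some edge avoids this set, so $ka=0$. Then $z-a{\bf 1}$ is a dependency, and (c) applies to its support.
\end{proof}

\subsection{Attaching a forest}

Let $\G$ be a fixed {\em forest}, that is, a $k$-uniform hypergraph with no isolated vertices whose incidence graph is acyclic. Suppose it has $b$ edges, $s$ {\em leaves} (vertices of degree one) and $a$ other, {\em inner}, vertices. A {\em copy} of $\G$ in $\s$ is an incidence-preserving injection of its vertices and edges, under which inner vertices keep their degrees and leaves go to vertices of degree at least three.

To {\em attach} $\G$, give its inner vertices and its edges distinct random labels from $[N]$ and $[M]$. Take a uniform configuration $\s_0$ on the remaining $N-a$ vertices and $M-b$ edges. Identify the leaves with independent uniform vertices of $\s_0$, and fill the slots of each new edge in random order. When the leaves are distinct, which happens w.h.p., we obtain a configuration together with a copy of $\G$.

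\begin{lemma}\label{attach}
The outcome is within total variation distance $o(1)$ of a uniform $\s\in\Omega_{N,M}$ together with a uniformly chosen copy of $\G$. Moreover, two independently chosen copies of $\G$ in $\s$ are w.h.p.\ disjoint.
\end{lemma}

\begin{proof}
Given distinct leaves, the outcome is uniform over all pairs (configuration, copy). So for the first claim it is enough to show that the number $X_\G$ of copies in $\s$ has variance $o((\E X_\G)^2)$. The forest has $r=a+s+b-kb$ components. By \eqref{count},
\[
\E X_\G=(N)_a(M)_b\,k!^b\,(N-a)_s\frac{|\Omega_{N-a,M-b}|}{|\Omega_{N,M}|}\approx\gamma_1^a\gamma_2^bN^r,
\]
where $\gamma_1,\gamma_2>0$ depend only on $k$ and $\l$. So the disjoint union $2\G$ satisfies $\E X_{2\G}\approx(\E X_\G)^2$. The difference $X_\G^2-X_{2\G}$ counts intersecting pairs of copies. It is at most $N^{2r-1}\log^{O(1)}N$ when $\max d_v\le\log N$, and is always at most $N^{O(1)}$. Both claims follow.
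\end{proof}

\subsection{Frozen vertices}\label{frozen}

In the next lemma, and throughout its proof, the entries of $\bB$ may be multiplied by those of any fixed $N\times M$ array of non-zero elements of $\F$.

\begin{lemma}\label{dich}
If $\omega\to\infty$, then w.h.p.\ $\rank(\bB)=M$ or $\rank(\bB)\ge N-\omega$.
\end{lemma}

We may assume $\omega\le\log N$. Put $T=\lfloor\omega/2\rfloor$, choose $\theta$ uniformly from $[T]$, and {\em pin} $\theta$ independent uniform vertices. Let $\cD$ be the space of dependencies that vanish on the pinned vertices. A vertex $v$ is {\em frozen} if $z_v=0$ for all $z\in\cD$. Let $\a$ be the (random) proportion of frozen vertices. A list of vertices is {\em free} if the functionals $z\mapsto z_v$ of its unfrozen terms are linearly independent on $\cD$. In that case any values on these terms extend to a member of $\cD$.

For any matrix, and a list $v_1,\ldots,v_s$ of independent uniform vertices,
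\begin{gather}
\E(\text{increase in $\a$ on also pinning }v_1,\ldots,v_s)\le s/T,\label{pin1}\\
\Pr(v_1,\ldots,v_s\text{ is not free})\le s^2/T.\label{pin2}
\end{gather}
To see this, let $a_t$ be the expected proportion frozen by $t$ random pins. It increases with $t$, so $T^{-1}\sum_{t\le T}(a_{t+s}-a_t)\le s/T$, which is \eqref{pin1}. If the list is not free, then some $v_i$ is unfrozen but becomes frozen when the other terms are pinned. So \eqref{pin2} follows from \eqref{pin1}.

The {\em closure} of a set of vertices in a forest is obtained by repeatedly adding the last vertex of an edge whose other $k-1$ vertices are present. Mark each leaf of $\G$ independently with probability $x$, and let $P_x(\G,S)$ be the probability that the marked leaves have closure $S$. This is a polynomial in $x$.

\begin{lemma}\label{local}
Let $\G$ be a fixed tree, let $S\subseteq V(\G)$ and let $\e_N\to0$. The following hold w.h.p.
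\begin{enumerate}[(a)]
\item The proportion of copies of $\G$ whose set of frozen vertices is $S$ equals $P_\a(\G,S)+o(1)$.
\item If $\a\le\e_N$, then the proportion of copies of $\G$ that have an edge in a circuit is $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\s$ is obtained by attaching a fixed forest to $\s_0$. The pins avoid the inner vertices w.h.p., so we can take them to be uniform in $\s_0$. Let $\a_0$ be the proportion frozen in $\s_0$. A vertex frozen in $\s_0$ is frozen in $\s$. A dependency of $\s_0$ that vanishes on the leaves extends by zero to $\s$. Hence $\E|\a-\a_0|=o(1)$ by \eqref{pin1}. By \eqref{pin2} the leaves are w.h.p.\ distinct and free in $\s_0$, and we assume this.

We claim that the vertices of the forest frozen in $\s$ form the closure $S_0$ of the leaves frozen in $\s_0$. Clearly $S_0$ is frozen. Given $w\notin S_0$, set $z_w=1$ and work outwards from $w$. If we enter an edge at a vertex with a non-zero value, that vertex is outside $S_0$, so the edge has a second vertex outside $S_0$. Give this second vertex the value that satisfies the equation of the edge. Give the value zero to all other vertices. The result vanishes on $S_0$, so by freeness it extends to a member of $\cD$. Thus $w$ is not frozen.

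(a) Let $Y$ be the proportion in question. Take two independent uniform copies of $\G$, and let $I_i$ indicate that the $i$th has frozen set $S$. Then
\[
\E(Y-P_\a(\G,S))^2=\E\big[(I_1-P_\a(\G,S))(I_2-P_\a(\G,S))\big].
\]
By Lemma \ref{attach} we can evaluate this, up to $o(1)$, by attaching $2\G$. We can then replace $\a$ by $\a_0$, and $I_i$ by the indicator that $S_0$ meets the $i$th copy in $S$. Given $\s_0$ and the pins, these indicators are independent with mean $P_{\a_0}(\G,S)$. So the expectation is $o(1)$.

(b) Attach $\G$. The probability that $\a\le\e_N$ and some leaf is frozen in $\s_0$ is $o(1)$. Suppose that no leaf is frozen, and let $e$ be an edge of $\G$. Working outwards from $e$, choose values on $\G$ whose weighted sum is one on $e$ and zero on the other edges. By freeness they extend to a vector $z$ for which $z\bB$ is the unit vector at $e$. Then $\bB y=0$ implies $y_e=0$, so $e$ lies in no circuit. Markov's inequality completes the proof.
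\end{proof}

\begin{proof}[Proof of Lemma \ref{dich}]
For $\ell\ge1$, form $\cT_\ell$ from $\cT$ by deleting the descendants of every vertex that has depth at least $\ell$ and degree at least three. From depth $\ell$ onwards the mean number of child vertices is $\kappa<1$, so $\cT_\ell$ is finite almost surely. Explore $\s$ from a vertex $v$ by the same rule, and call the result $\G_\ell(v)$ if it is a tree.

For each possible shape $\G$ of $\cT_\ell$, the proportion of $v$ with $\G_\ell(v)\cong\G$ tends to $\Pr(\cT_\ell\cong\G)$. These $v$ are the roots of the copies of $\G$, each being the root of equally many. Let $\Pr_x$ refer to $\cT_\ell$ with its leaves marked with probability $x$, and let $S$ be the closure of the marks. Apply Lemma \ref{local}(a) to finitely many shapes that carry almost all the probability. We find that for any isomorphism-invariant property $\mathcal P$, w.h.p.
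\begin{equation}\label{stat}
\frac1N\big|\{v:(\G_\ell(v),\text{its frozen set})\in\mathcal P\}\big|={\Pr}_\a((\cT_\ell,S)\in\mathcal P)+o(1).
\end{equation}
The probability on the right is a uniform limit of polynomials in $\a$, and so is continuous.

Call a leaf of $\cT_\ell$ {\em forced} if it is marked. Call an inner vertex forced if all $k-1$ children in one of its child edges are forced. Forced vertices lie in $S$. Let $U$ be the set of vertices whose path to the root, including its ends, contains no forced vertex. No edge meets $U$ exactly once, and $U$ has no marked leaf. Hence
\begin{equation}\label{US}
U\cap S=\emptyset.
\end{equation}
In particular the root is in $S$ if and only if it is forced.

{\bf Step 1: there are at most three possible limits for $\a$.}\\
Let $\b=\b(x)$ be the probability that a vertex at depth $\ell$ is forced. It does not depend on $\ell$, and it satisfies
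\begin{equation}\label{beta}
\b=(1-\rho)x+\rho\b^{k-1}.
\end{equation}
The root of $\cT_1$ is forced with probability $\Pi(x)=1-\E(1-\b^{k-1})^D$. By \eqref{stat}, $\a=\Pi(\a)+o(1)$ w.h.p. By continuity, $\a$ is w.h.p.\ within $o(1)$ of a fixed point of $\Pi$. Put
\[
g(t)=\E t^{D'}=\frac{e^{\l t}-1}{e^\l-1},\qquad f(\b)=1-g(1-\b^{k-1})=\frac{1-e^{-\l\b^{k-1}}}{1-e^{-\l}}.
\]
Splitting on whether $D'=1$ gives $f(\b(x))=\rho\b^{k-1}+(1-\rho)\Pi(x)$. So $\Pi(x)=x$ implies $f(\b)=\b$.

The function $\log f(e^t)-t$ vanishes at $t=0$. Its derivative is $(k-1)\l u/(e^{\l u}-1)-1$, where $u=e^{(k-1)t}$, so it is strictly concave. Therefore $f$ has at most one fixed point $\b_*$ in $(0,1)$, and
\begin{equation}\label{unstable}
f'(\b_*)>1.
\end{equation}
By \eqref{beta}, the only possible fixed points of $\Pi$ are $0$, $1$ and a value $\a_*$ with $\b(\a_*)=\b_*$.

{\bf Step 2: w.h.p.\ $\a$ is bounded away from $\a_*$.}\\
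Define a multigraph $J$ on the unfrozen vertices. Each edge of $\s$ in which exactly two slots hold unfrozen vertices gives a link of $J$ between them. Call $v$ an {\em $\ell$-centre} if $J$ has three paths of length $\ell$ that start at $v$ and are otherwise disjoint. We estimate the number of $\ell$-centres in two ways.

The functionals of two vertices in one component of $J$ are non-zero and proportional. By \eqref{pin2} with $s=2$, w.h.p.\ all components have size $o(N)$. Fix $0<\e<1/3$. By Lemma \ref{small}(a), w.h.p.\ each component with $a$ vertices has at most $(1+3\e)a$ links. Otherwise its vertices and $\lfloor(1+3\e)a\rfloor+1$ of the corresponding edges would span too many incidences. At most $\e N$ components have $1/\e$ or more vertices, and by local convergence only $o(N)$ of the others contain a cycle. So $J$ can be made acyclic by deleting $4\e N+o(N)$ links. As $\e$ is arbitrary, $o(N)$ deletions suffice. By local convergence again, only $o(N)$ vertices are within distance $\ell$ of a deleted link.

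Root each remaining tree, and call a vertex {\em heavy} if it has at least $\ell$ descendants, counting itself. At most $N/\ell$ heavy vertices have no heavy child, because their sets of descendants are disjoint. So at most $N/\ell$ vertices have two or more heavy children, as an $\ell$-centre of a tree must. Thus for fixed $\ell$, w.h.p.
\begin{equation}\label{few}
J\text{ has at most }N/\ell+o(N)\ \ell\text{-centres}.
\end{equation}

Now consider $\cT_\ell$ with $x=\a_*$. Since $f(\b_*)=\b_*$, a vertex at any depth from $1$ to $\ell$ is forced with probability $\b_*$. Call a vertex at depth $\ell$ {\em good} if it is not forced. Above that depth, an edge is good if one child is good and the other $k-2$ are forced, and a vertex is good if it is not forced and has a good child edge. Let $q_j$ be the probability that a vertex at depth $\ell-j\ge1$ is good. Then $q_0=1-\b_*$ and $q_{j+1}=\psi(q_j)$, where
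\[
\psi(q)=g(1-\b_*^{k-1})-g\big(1-\b_*^{k-1}-(k-1)\b_*^{k-2}q\big).
\]
The function $\psi$ is increasing, $\psi(0)=0$, and $\psi'(0)=f'(\b_*)>1$ by \eqref{unstable}. Choose $q_*\in(0,q_0]$ with $\psi(q_*)\ge q_*$. By induction $q_j\ge q_*$ for all $j$. So the root has exactly three edges, all of them good, with probability at least
\[
\gamma=\Pr(D=3)\big((k-1)\b_*^{k-2}q_*\big)^3>0.
\]
In this event there are three descending paths of $\ell$ good edges. By \eqref{US}, each of these edges has exactly two vertices outside $S$.

The constant $\gamma$ does not depend on $\ell$, so we can fix $\ell>3/\gamma$. By \eqref{stat} and continuity, $\a_*$ has a neighbourhood such that w.h.p., if $\a$ lies in it, there are at least $\gamma N/2$ $\ell$-centres. By \eqref{few}, $\a$ is w.h.p.\ outside this neighbourhood.

{\bf Step 3: the two remaining values.}\\
We now know that for some $\e_N\to0$, w.h.p.\ $\a\le\e_N$ or $\a\ge1-\e_N$.

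If $\a\ge1-\e_N$, then every member of $\cD$ has support of size $o(N)$. Lemma \ref{small}(c) gives $\dim\cD\le X$. So $N-\rank(\bB)\le X+T\le\omega$ w.h.p.

If $\a\le\e_N$, apply Lemma \ref{local}(b) to the shapes of $\cT_1$. W.h.p.\ only $o(N)$ vertices lie in edges that belong to circuits. As $\sum d_v^2=O(N)$, any circuit then has $j=o(N)$ edges. Each of its vertices occupies at least two of its slots. So we have at most $j+kj/2\le5kj/6$ vertices and edges spanning $kj$ incidences, which Lemma \ref{small}(a) excludes. Hence there is no circuit, and $\rank(\bB)=M$.
\end{proof}

We return to unweighted entries, and remove the error $\omega$ when the core is not nearly square.

\begin{lemma}\label{exact}
If $N-M\to\infty$ then w.h.p.\ $\rank(\bB)=M$. If $M-N\to\infty$ then w.h.p.\ $\rank(\bB)=N^*$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{dich} with $\omega=(N-M)/2$.

For the second, attach a forest of $L$ disjoint edges to $\s_0\in\Omega_{N,M-L}$. Let $L\to\infty$ so slowly that Lemma \ref{attach} still holds, $L=o(N)$ and $M-L>N$. The columns of $\s_0$ cannot be independent. So by Lemma \ref{dich}, its space of dependencies w.h.p.\ has dimension at most $\sqrt L$.

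Add the $L$ edges one at a time. Suppose that there is currently a dependency $z$ that is not flat. Whatever the first $k-1$ vertices of the next edge, the last one makes the sum of $z$ over the edge non-zero with probability at least $\eta$. The dimension then falls. So a dependency that is not flat remains at the end with probability at most $\Pr(\mathrm{Bin}(L,\eta)\le\sqrt L)+o(1)=o(1)$. By Lemma \ref{small}(d), applied to $\s$, w.h.p.\ all dependencies are trivial.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th3}}

By passing to subsequences we may assume that $km/n\to c\in[0,\infty]$. The case $c=\infty$ of Theorem \ref{th1} is part of Theorem \ref{th2}, which is proved below. For finite $c>\hc_k$, the size of the core w.h.p.\ satisfies \eqref{ass}, by \eqref{size}. So we can condition on the size and use the lemmas above. In particular Lemma \ref{small}(b) gives the distribution of $Z$.

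{\bf Case 1: $c<c_k^*$.}\\
Add columns until the density is some $c'$ with $\max\{c,\hc_k\}<c'<c_k^*$, extending $\chi$ arbitrarily. The new core has $\Omega(n)$ more vertices than edges. By Lemma \ref{dich} and \eqref{peel}, w.h.p.\ all the columns are independent. So the original matrix has rank $m$ and its core has rank $M\le N$. This gives Theorem \ref{th3} and, with \eqref{upper}, Theorem \ref{th1}.

{\bf Case 2: $c_k^*\le c<\infty$.}\\
Theorem \ref{th3} follows from Lemma \ref{dich} and \eqref{peel}. Theorem \ref{th1} follows from Lemma \ref{exact}, \eqref{upper} and \eqref{peel}, once we show that $|M-N|\to\infty$ in probability.

Fix a large $L$ and let $H_0$ consist of the first $m-L$ edges. Let $V_0$ be the vertex set of its core and $W_0$ its set of isolated vertices. W.h.p.\ both have size $\Omega(n)$. Up to an error $o(1)$, the last $L$ edges are independent uniform $k$-sets, and w.h.p.\ they are disjoint. Call such an edge {\em special} if it lies inside $V_0$ or inside $W_0$. Let $H_1$ be $H_0$ together with the edges that are not special.

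A special edge in $W_0$ is isolated, and does not affect the core. One in $V_0$ adds an edge to the core of $H_1$, and no vertices. So w.h.p.\ $M-N$ equals its value for $H_1$ plus the number $Y$ of special edges in $V_0$. Given $H_0$, $H_1$ and the number $L'$ of special edges, $Y$ is binomial with $L'$ trials and success probability bounded away from $0$ and $1$. Also $L'=\Omega(L)$ with probability $1-O(1/L)$. Hence
\[
\sup_t\Pr(M-N=t)=O(L^{-1/2})+o(1).
\]
As $L$ is arbitrary, the claim follows. \qed

\subsection{Proof of Theorem \ref{th2}}

It is enough to consider prime fields, and we may again assume that $km/n\to c$.

{\bf Case 1: $c_k^*<c<\infty$.}\\
We bound the number of troublesome primes by the size of a determinant, a device also used in \cite{NW}. Take $\eta$ from Lemma \ref{small}(d) for $\l=\l_c$. Choose $c'\in(c_k^*,c)$ so close to $c$ that the core $C'$ of the first $m'=\lfloor c'n/k\rfloor$ edges w.h.p.\ has $N'\ge(1-\eta/2)N$ vertices. Let $V'$ be its vertex set. Call a vector on $V'$ {\em level} if it takes one value at least $(1-\eta/2)N'$ times.

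We show that w.h.p., over all prime fields, every dependency of the hypergraph induced on $V'$ by all $m$ edges is level. A dependency of $C_2$ restricts to one of these. It is therefore flat, and so trivial by Lemma \ref{small}(d), as required.

By Lemma \ref{exact}, w.h.p.\ all rational dependencies of $C'$ are trivial. Let $r=N'-o(n)$ be its rational rank, and let $\Delta$ be a non-zero $r\times r$ minor. Hadamard's inequality gives $|\Delta|\le k^{n/2}$. If $p=0$ or $p\nmid2k\Delta$, the rank of $C'$ is $r$. By Lemma \ref{small}(b), its dependencies are then spanned by the even cycles, and so they are level.

There remain the $O(n)$ primes that divide $2k\Delta$. If $C'$ has rank $r-j$ modulo $p$, then $p^j$ divides $\Delta$, so $j\le n\log k/(2\log p)$. Thus for any fixed $\delta>0$, the dependencies of $C'$ have dimension at most $\delta n$ for all $p$ larger than some constant. By Lemma \ref{exact}, w.h.p.\ the same is true for the finitely many smaller primes.

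Condition on the first $m'$ edges, fix a prime dividing $2k\Delta$, and add the other edges in turn. Suppose that the hypergraph induced on $V'$ has a dependency that is not level. Then the next edge lies in $V'$ and destroys it with probability at least $(N'/n)^k\eta/2-o(1)\ge\gamma$, for a constant $\gamma>0$. Take $\delta=\gamma(c-c')/(2k)$. A dependency that is not level remains at the end with probability at most $\Pr(\mathrm{Bin}(m-m',\gamma)\le\delta n)=e^{-\Omega(n)}$. A union bound over the $O(n)$ primes finishes this case.

{\bf Case 2: $km/n\to\infty$.}\\
Write $c=km/n$ and fix a small $\delta>0$. For a large constant $c_0$, the core of the first $\lfloor c_0n/k\rfloor$ edges w.h.p.\ has at least $(1-\delta/2)n$ vertices. Let $z$ be a dependency of $C_2$ over any field. By Case 1 and Lemma \ref{small}(b), there is $a$ with $ka=0$ such that $z$ equals $a$ on at least $(1-\delta)n$ vertices.

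Suppose that $z\ne a{\bf 1}$, and extend $z-a{\bf 1}$ to a dependency of $H_{n,m;k}$. Its support is a stopping set of size at most $\delta n$. The incidence graph between the support and the edges meeting it has a cycle, because its part in $C_2$ has minimum degree at least two. A component containing this cycle gives a stopping set $S$ of size $s\le\delta n$ with
\begin{equation}\label{excess}
\sum_e\max\{0,|e\cap S|-1\}\ge s.
\end{equation}
We show that w.h.p.\ there is no such set.

Put $q=m/\binom nk$. Give the $k$-sets independent $U[0,1]$ weights and take the $m$ lightest as the edges. W.h.p.\ these include all sets of weight at most $q/2$, and none of weight above $2q$. Fix $S$. The probability that no set of weight at most $q/2$ meets $S$ exactly once is at most $\exp\{-\frac q2s\binom{n-s}{k-1}\}\le e^{-cs/4}$. Independently, if $y=n/(cs)\ge1$, the sets of weight at most $2q$ satisfy \eqref{excess} with probability at most
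\[
y^{-s}\exp\Big\{2q\sum_{j=2}^k\binom sj\binom n{k-j}y^{j-1}\Big\}\le\left(\frac{Ccs}{n}\right)^s,
\]
for a constant $C\ge1$. The final bound is trivially valid when $y<1$. The sum over all $S$ is at most $\sum_{s\ge1}(eCc\,e^{-c/4})^s=o(1)$. So w.h.p., over every field, all dependencies of $C_2$ are constant, and \eqref{main} follows. \qed

\section{The Critical Core}\label{crit}

Here we prove Theorem \ref{th4}. We may take $\F$ to be a prime field. By passing to subsequences, we may assume that $p$ is fixed or tends to infinity, and that $M-N$ is fixed or $|M-N|\to\infty$. In the last case the theorem follows from Lemmas \ref{small}(b) and \ref{exact}, since $\pi_p(0,u)\to1$ uniformly in $p$ as $u\to\infty$. So let $M-N=t$ be fixed. By Lemma \ref{small}(b), it is enough to prove that
\begin{multline}\label{goal}
\Pr(\s\text{ simple},\ Z=z,\ \rank(\bB)=\min\{M,N^*\}-j)\\
=\Pr(\s\text{ simple},\ Z=z)\,\pi_p(j,|t+z+\iota|)+o(1).
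\end{multline}

We generate $\s$ by splitting a vertex of large degree. There are three large constants $L,w,b$. We let $N\to\infty$, then $b\to\infty$, then $w\to\infty$, and finally $L\to\infty$. An error is {\em negligible} if it vanishes in this limit.

Take a uniform $\s_0\in\Omega_{N-L,M-wb}$. Form $\s^-$ by attaching a star: one new vertex in $wb$ new edges, which we divide into $w$ {\em blocks} of size $b$. Give each new edge an independent uniform colour from $[L]$. Form $\s^+$ by splitting the new vertex into $L$ vertices, one for each colour.

Except with negligible probability, each colour is used at least three times. Given any such colouring, $\s^+$ is obtained from $\s_0$ by attaching $L$ stars. By Lemma \ref{attach} we can therefore use $\s^+$ for $\s$ in \eqref{goal}, where labels are irrelevant. The configurations $\s^-$ and $\s^+$ have the same $Z$ and $\iota$. When the leaves are distinct, one is simple if and only if the other is.

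We claim that the following fail with negligible probability.
\begin{enumerate}[(i)]
\item $\rank(\s^-)=N-L+1-Z-\iota$.
\item Deleting any one block from $\s^-$ leaves independent columns.
\end{enumerate}
By Lemma \ref{attach}, $\s^-$ is asymptotically uniform in $\Omega_{N-L+1,M}$, whatever the values of $w$ and $b$. Its edges outnumber its vertices by $t+L-1$. Lemma \ref{exact} holds however slowly this excess grows, so the upper limit of the probability that (i) fails tends to zero as $L\to\infty$. Likewise, deleting a given block leaves a configuration that is asymptotically uniform in $\Omega_{N-L+1,M-b}$. Its vertices outnumber its edges by $b-t-L+1$. As $b\to\infty$ with $w$ and $L$ fixed, Lemma \ref{exact} and a union bound give (ii).

Now fix $\s^-$ satisfying (i), (ii) and $Z=z$, so that only the colours are random. Let $\bB^-$ be its matrix and $\cY=\{y:\bB^-y=0\}$. By (i),
\[
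r=\dim\cY=L-1+t+z+\iota.
\]
By (ii), every non-zero $y\in\cY$ has a non-zero coordinate in each block. Define $\Phi:\cY\to\F^{L-1}$ by letting $\Phi_i(y)$ be the sum of $y_e$ over the new edges $e$ of colour $i$. The row space of $\s^+$ is spanned by that of $\s^-$ and the rows of the first $L-1$ new vertices. So $\rank(\s^+)=\rank(\s^-)+\rank(\Phi)$, and
\begin{equation}\label{def}
\min\{M,N^*\}-\rank(\s^+)=\min\{r,L-1\}-\rank(\Phi).
\end{equation}
It remains to find the distribution of $\rank(\Phi)$. We write ${\bf e}(x)=\exp(2\pi\sqrt{-1}\,x)$.

{\bf Case 1: $p$ is a fixed prime.}\\
The characters of the group of linear maps $\cY\to\F^{L-1}$ are indexed by tuples $(y^1,\ldots,y^{L-1})$ of members of $\cY$. We have
\[
\E\,{\bf e}\Big(\frac1p\sum_{i<L}\Phi_i(y^i)\Big)=\prod_{e\text{ new}}\frac1L\Big(1+\sum_{i<L}{\bf e}(y^i_e/p)\Big).
\]
If some $y^i_e\ne0$, the factor for $e$ has modulus at most $1-2(1-\cos(\pi/p))/L$. For a non-trivial character there are at least $w$ such factors. The order of the group is $p^{r(L-1)}$, which does not depend on $w$, $b$ or $N$. So as $w\to\infty$, the map $\Phi$ tends in total variation to a uniform $(L-1)\times r$ matrix, uniformly in $\s^-$. As $L\to\infty$, the probability that \eqref{def} equals $j$ therefore tends to $\pi_p(j,|t+z+\iota|)$.

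{\bf Case 2: $p\to\infty$ or $p=0$.}\\
Here $\pi_p(0,u)\to1$, so we must show that $\Phi$ has full rank except with negligible probability. Restriction to a block is injective on $\cY$. So in each block we can choose a {\em test set} of $r$ edges on which no non-zero member of $\cY$ vanishes identically. Put $w'=\lfloor wL^{-r}/2\rfloor$. Except with negligible probability, at least $w'$ test sets are entirely of colour $L$.

Reveal the colour classes $i=1,2,\ldots,\min\{r,L-1\}$ in turn. Before revealing class $i$, choose a non-zero $y\in\cY$ with $\Phi_1(y)=\cdots=\Phi_{i-1}(y)=0$. Suppose that at least $w'$ test sets avoid the earlier classes. Then $y$ is non-zero on at least $w'$ unrevealed edges. The unrevealed edges take colour $i$ independently, with probability $q=1/(L-i+1)\in[1/L,1/2]$. For $p>0$, Fourier inversion and H\"older's inequality give the Littlewood--Offord bound
\[
\Pr(\Phi_i(y)=0)\le\frac1p\sum_{a=0}^{p-1}|1-q+q\,{\bf e}(a/p)|^{w'}=\int_0^1|1-q+q\,{\bf e}(x)|^{w'}dx+o(1).
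\]
For $p=0$, scale $y$ to an integer vector and reduce it modulo arbitrarily large primes to obtain the same bound. The integral tends to zero as $w\to\infty$. So except with negligible probability, each of these $\Phi_i$ is independent of its predecessors, and \eqref{def} equals zero.

In both cases, averaging over the simple $\s^-$ with $Z=z$ gives \eqref{goal}. \qed

\section{Open questions}

\begin{enumerate}[{\bf Q1}]
\item Does the conclusion of Theorem \ref{th2} hold for every $m=m(n)$? Our argument needs $\Omega(n)$ further edges beyond the threshold.
\item Add the edges one at a time. Theorem \ref{th4} suggests that over the reals the first circuit w.h.p.\ appears exactly when $M$ first exceeds $N^*$. Is this hitting time statement true?
\item Theorem \ref{th4} gives the $p$-rank of the cokernel of a nearly square core. For $p\nmid2k$, does the whole $p$-part of the cokernel follow a Cohen--Lenstra law, given $Z$?
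\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AM} D. Achlioptas and M. Molloy, The solution space geometry of random linear equations, {\em Random Structures and Algorithms} 46 (2015) 197--231.

\bibitem{ACGM} P. Ayre, A. Coja-Oghlan, P. Gao and N. M\"uller, The satisfiability threshold for random linear equations, {\em Combinatorica} 40 (2020) 179--235.

\bibitem{parity} A. Coja-Oghlan, O. Cooley, M. Kang, J. Lee and J. Ravelomanana, The sparse parity matrix, {\em Proc.\ 33rd SODA} (2022) 822--833.

\bibitem{CEGHR} A. Coja-Oghlan, A. Erg\"ur, P. Gao, S. Hetterich and M. Rolvien, The rank of sparse random matrices, {\em Random Structures and Algorithms} 62 (2023) 68--130.

\bibitem{CKKR} A. Coja-Oghlan, M. Kang, L. Krieg and M. Rolvien, The $k$-XORSAT threshold revisited, {\em Electronic Journal of Combinatorics} 31(2) (2024) P2.16.

\bibitem{CR} A. Coja-Oghlan and M. Rolvien, The rank of the random $k$-XORSAT matrix beyond satisfiability, arXiv:2610.26300.

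\bibitem{Co} C. Cooper, The cores of random hypergraphs with a given degree sequence, {\em Random Structures and Algorithms} 25 (2004) 353--375.

\bibitem{CFP} C. Cooper, A. Frieze and W. Pegden, On the rank of a random binary matrix, arXiv:1806.04988.

\bibitem{CFP2} C. Cooper, A. Frieze and W. Pegden, A note on the rank of a sparse random matrix, arXiv:1911.09597.

\bibitem{DM} O. Dubois and J. Mandler, The 3-XORSAT threshold, {\em Proc.\ 43rd FOCS} (2002) 769--778.

\bibitem{FKSS} A. Ferber, M. Kwan, A. Sah and M. Sawhney, Singularity of the $k$-core of a random graph, {\em Duke Mathematical Journal} 172 (2023).

\bibitem{FG} J. Fulman and L. Goldstein, Stein's method and the rank distribution of random matrices over finite fields, {\em Annals of Probability} 43 (2015).

\bibitem{GKSS} M. Glasgow, M. Kwan, A. Sah and M. Sawhney, The exact rank of sparse random graphs, arXiv:2303.05435.

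\bibitem{IKKM} M. Ibrahimi, Y. Kanoria, M. Kraning and A. Montanari, The set of solutions of random XORSAT formulae, {\em Annals of Applied Probability} 25 (2015) 2743--2808.

\bibitem{Mo} M. Molloy, Cores in random hypergraphs and Boolean formulas, {\em Random Structures and Algorithms} 27 (2005) 124--135.

\bibitem{Mon} A. Montanari, Estimating random variables from random sparse observations, {\em European Transactions on Telecommunications} 19 (2008) 385--403.

\bibitem{Ne} A. Newman, Abelian groups from random hypergraphs, arXiv:2111.10641.

\bibitem{NW} H. Nguyen and M. M. Wood, Random integral matrices: universality of surjectivity and the cokernel, {\em Inventiones Mathematicae} 228 (2022) 1--76.

\bibitem{PS} B. Pittel and G. B. Sorkin, The satisfiability threshold for $k$-XORSAT, {\em Combinatorics, Probability and Computing} 25 (2016) 236--268.

\end{thebibliography}
\end{document}
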